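\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,tikz}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{definition}
\newtheorem{ex}{Example}

\begin{document}

\title{Small cocycles, and a rank-one subshift that has none}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark and Sadun disproved conjectures of Kellendonk and Putnam and of
Giordano, Putnam and Skau by finding a free, minimal, uniquely ergodic
$\Z^2$ subshift with no small cocycles, whose first cohomology has image
$\Z^2$ under the Ruelle-Sullivan map. We give a short, self-contained
proof of their theorem, using a new example on two letters that works in
every dimension $d\ge2$. The example is built by placing a row of blocks
with period $s$ next to a row with period $s+1$. Evaluating a cocycle
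around one rectangle then shows that it has integer slope, and leads to
$H^1=\Z^d$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Ruelle-Sullivan map assigns to an integer-valued cocycle of a $\Z^d$
action its average slope, a vector in $\R^d$. Kellendonk and Putnam
\cite{KP} conjectured that these slopes are dense whenever the action is a
free, minimal and uniquely ergodic action on a Cantor set. Giordano,
Putnam and Skau \cite{GPS} conjectured that every free, minimal action on
a Cantor set has small positive cocycles. Clark and Sadun
\cite[Theorem 1.1]{CS} refuted both conjectures by proving the case $d=2$
of the following theorem, of which we give an elementary proof.

\begin{thm}[Theorems \ref{dynamics} and \ref{mainthm}]\label{intro}
For every $d\ge2$ there is a free, minimal and uniquely ergodic subshift
$\Xi\subset\{0,1\}^{\Z^d}$ that admits no small cocycles, and for which
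the image of $H^1(\Xi)$ under the Ruelle-Sullivan map is exactly the
lattice $\Z^d$ given by the constant cocycles.
\end{thm}

Clark and Sadun also showed that their example has $H^1=\Z^2$. Ours
likewise has $H^1(\Xi)=\Z^d$ (Theorem \ref{cohomology}).

The example in \cite{CS} is Frank's non-Pisot direct product variation
tiling. Its analysis needs shears by arbitrary integers, which rest on an
unbounded discrepancy result of Frank and Robinson \cite{FR}. It also
needs a Barge-Diamond computation \cite{BD} of the cohomology of an
auxiliary one-dimensional substitution, and the theory of asymptotically
negligible classes \cite{shape}. We use a different subshift, say nothing
new about Frank's tiling, and need none of these tools.

Our subshift is generated by a single cubical block at each level. If the
block has side $s$, then the next block contains a row of copies with
period $s$ alongside a row of copies with period $s+1$. Suppose that a
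cocycle gains $a$ per period along the first row and $b$ per period along
the second. The rows come back into alignment after a distance $s(s+1)$,
and this forces
\[
(s+1)a=sb.
\]
Both rows therefore have the \emph{integer} slope $b-a$. Since all the
blocks are connected through these two kinds of adjacency, that slope
prevails everywhere.

Several of the ideas have earlier sources. From \cite{CS} we take the
comparison of a cocycle on the two sides of a line along which blocks are
misaligned, the use of coprime lengths, and the passage from one block to
another through aligned neighbors. Producing return times $s$ and $s+1$
with a single spacer is Chacon's device \cite{Chacon}. Rectangles whose
opposite sides have coprime periods appear in the Twelve Tiles Theorem of
Gao, Jackson, Krohne and Seward \cite{GJKS}, who use specially built
compact free subshifts to restrict continuous structures, cocycles among
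them, on the free part of the full shift. For cocycle rigidity in
subshifts that are far from minimal, see Schmidt \cite{Schmidt},
Chandgotia and Thorat \cite{CT}, and Thorat \cite{Thorat}. Our contribution
is a recursion for which one exact relation controls all cocycles, and for
which minimality, unique ergodicity and freeness can each be checked in a
paragraph. No result from the papers just cited is used in the proofs.

Section \ref{definitions} fixes the terminology. In section \ref{blocks}
we build the blocks and establish two facts about how they fit together.
In section \ref{counterexample} we define $\Xi$ and determine its
cocycles.

\section{Subshifts, cocycles, and cohomology}\label{definitions}

Throughout, $d\ge2$, intervals are intervals of integers,
$e_1,\dots,e_d$ is the standard basis of $\Z^d$, and $\one=(1,\dots,1)$.
We call points of $\Z^d$ {\bf cells}. The group $\Z^d$ acts on
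$\{0,1\}^{\Z^d}$ by $(\phi^vu)(p)=u(p+v)$, and a {\bf subshift} is a
nonempty closed invariant subset $\Xi$. It is {\bf minimal} if all its
orbits are dense, {\bf free} if none of its elements has a nonzero period,
and {\bf uniquely ergodic} if it carries just one invariant probability
measure. A free, minimal subshift is a Cantor set.

A {\bf cocycle} is a continuous function $\theta:\Xi\times\Z^d\to\Z$ with
\[
\theta(u,v+w)=\theta(u,v)+\theta(\phi^vu,w).
\]
By compactness, for each fixed $v$ the value $\theta(u,v)$ depends on
only finitely many cells of $u$. A {\bf coboundary} is a cocycle of the
form $f(\phi^vu)-f(u)$ with $f:\Xi\to\Z$ continuous, and $H^1(\Xi)$ is the
group of cocycles modulo coboundaries.

If $\mu$ is an invariant probability measure, then
\[
\bar\theta(v)=\int\theta(u,v)\,d\mu(u)
\]
is additive in $v$, and vanishes when $\theta$ is a coboundary. We
identify $\bar\theta$ with a vector in $\R^d$ by means of the dot product.
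The resulting homomorphism $H^1(\Xi)\to\R^d$ is the {\bf Ruelle-Sullivan
map}.

\begin{ex}\label{constant}
Each $\lambda\in\Z^d$ gives a {\bf constant cocycle}
$\theta(u,v)=\lambda\cdot v$, whose Ruelle-Sullivan image is $\lambda$.
\end{ex}

We need only the following feature of the small positive cocycles of
\cite{GPS}, as they are described in \cite[Section 2]{CS}. Fix a quadrant
$Q$, that is, the set of non-negative integer combinations of some basis
of $\Z^d$. If $\Xi$ {\bf admits small cocycles}, then for every
$\epsilon>0$ there are a cocycle $\theta$ and constants $c,K>0$ such that
\[
c|v|-K\le\theta(u,v)\le\epsilon|v|+K
\qquad(u\in\Xi,\ v\in Q).
\]
Integrating these inequalities at large multiples of a fixed nonzero
$v\in Q$ gives $0<\bar\theta(v)\le\epsilon|v|$. For $\epsilon<1/|v|$ this
number is not an integer. Hence \emph{a subshift whose Ruelle-Sullivan
image is $\Z^d$ admits no small cocycles}, whichever quadrant is used.

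\section{Blocks and links}\label{blocks}

Let $s_0=1$ and $s_{n+1}=s_n(s_n+3)$. We define patterns
$B_n:[0,s_n)^d\to\{0,1\}$, starting from the single letter $B_0=1$. A copy
of $B_n$ has {\bf position} $p$ if it occupies $p+[0,s_n)^d$. Writing
$s=s_n$, we form $B_{n+1}$ from
\begin{itemize}
\item {\bf outer} copies of $B_n$ at the positions $sk$, where
$k\in[0,s+2]^d$ has at least one coordinate equal to $0$, and
\item {\bf inner} copies of $B_n$ at the positions $s\one+(s+1)k$, where
$k\in[0,s]^d$,
\end{itemize}
and we put the letter $0$ in all remaining cells. The outer copies tile
the part of $[0,s_{n+1})^d$ where some coordinate is less than $s$. The
inner copies lie in the remaining cube $[s,s_{n+1})^d$, separated by layers
of zeros one cell thick. See Figure \ref{picture}. By induction on $n$,
\begin{equation}\label{faces}
B_n(p)=1\quad\text{whenever some coordinate of $p$ is $0$.}
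\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.2]
\node at (-14,14) {$B_1=\left[\begin{matrix}
1&1&0&1\\ 1&0&0&0\\ 1&1&0&1\\ 1&1&1&1\end{matrix}\right]$};
\foreach \k in {0,4,...,24}{
  \filldraw[fill=black!30] (\k,0) rectangle ++(4,4);
  \filldraw[fill=black!30] (0,\k) rectangle ++(4,4);}
\foreach \x in {4,9,...,24}{\foreach \y in {4,9,...,24}{
  \filldraw[fill=black!12] (\x,\y) rectangle ++(4,4);}}
\draw (0,0) rectangle (28,28);
\draw[very thick] (6,2) rectangle (26,6);
\foreach \x in {6,10,...,26}{\fill (\x,2) circle (0.5);}
\foreach \x in {6,11,...,26}{\fill (\x,6) circle (0.5);}
\end{tikzpicture}
\caption{The patterns $B_1$ and $B_2$ for $d=2$, with the origin at the
lower left. Each shaded square is a copy of $B_1$, and the white cells
are zeros. The bold rectangle has five tight links along the bottom and
four loose links along the top.}\label{picture}
\end{figure}

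Unwinding the recursion writes $B_N$, for $N\ge n$, as a union of disjoint
copies of $B_n$ and some zeros. We call these copies the {\bf $n$-blocks}
of $B_N$.

\begin{dfn}
Two copies of $B_n$ form a {\bf tight link} in direction $i$ if their
positions are $p$ and $p+s_ne_i$. They form a {\bf loose link} in
direction $i$ if their positions are $p$ and $p+(s_n+1)e_i$ and the layer
of cells between them consists of zeros.
\end{dfn}

Both kinds of link occur inside $B_{n+1}$, in every direction.

\begin{lem}\label{structure}
Let $N\ge n$, and let $P$ be the set of positions of the $n$-blocks of
$B_N$.
\begin{enumerate}
\item The cubes $p+[0,s_n]^d$, with $p\in P$, cover $[0,s_N]^d$.
\item Any two $n$-blocks of $B_N$ are joined by a chain of links between
$n$-blocks.
\end{enumerate}
\end{lem}

\begin{proof}
The case $N=n$ is trivial. Let $N=n+1$ and $s=s_n$. The cubes $p+[0,s]^d$
at outer positions cover the cells of $[0,s_{n+1}]^d$ that have a
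coordinate at most $s$, and those at inner positions tile
$[s,s_{n+1}]^d$. This gives (1). Lowering a positive coordinate of $k$ by
one moves an outer block across a tight link, and an inner block across a
loose link. So every outer block is joined to the one at $0$, and every
inner block to the one at $s\one$. The latter is tightly linked to the
outer block at $s\one-se_1$. This gives (2).

For larger $N$ we induct on $N-n$, applying the case just treated inside
each $(n+1)$-block. Statement (1) follows at once. For (2), it remains to
note that if the $(n+1)$-blocks at $p$ and $q$ are linked in direction $i$,
with $p_i<q_i$, then so are their corner $n$-blocks at $p+s(s+2)e_i$ and
$q$.
\end{proof}

\section{The counterexample}\label{counterexample}

Let $\Xi$ consist of those $u\in\{0,1\}^{\Z^d}$ all of whose finite
patterns occur in some $B_N$. This set is closed and invariant, and it is
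nonempty by compactness, since $s_N\to\infty$. Because $B_N$ occurs in
$B_{N+1}$, we may always take $N$ as large as we wish.

\begin{thm}\label{dynamics}
The subshift $\Xi$ is minimal, uniquely ergodic and free, and each of its
elements contains a copy of every $B_n$.
\end{thm}

\begin{proof}
{\bf Minimality.} Write $s=s_n$. The pattern of $u\in\Xi$ on a cube of
side $L>2s$ occurs in some $B_N$ with $N\ge n$. By Lemma
\ref{structure}(1), each cell of the concentric cube of side $L-2s$ lies
in $p+[0,s]^d$ for some $n$-block position $p$, and that block lies
inside the cube of side $L$. Thus
\begin{equation}\label{count}
\text{each cube of side $L$ contains at least }
\frac{(L-2s)^d}{(s+1)^d}\text{ disjoint copies of $B_n$.}
\end{equation}
In particular $u$ contains every $B_n$, and hence every finite pattern of
every element of $\Xi$. So the orbit of $u$ is dense.

{\bf Unique ergodicity.} Fix $m\ge1$. For a pattern $W$ on $[0,m)^d$, let
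$[W]$ be its cylinder set, and let $\nu_n(W)$ be the number of occurrences
of $W$ in $B_n$, divided by $(s_n+1)^d$. Let $\mu$ be an invariant
probability measure. By \eqref{count},
\[
L^d\mu([W])=\int\#\{p\in[0,L)^d:\phi^pu\in[W]\}\,d\mu(u)
\ge(L-2s_n)^d\,\nu_n(W).
\]
Letting $L\to\infty$ gives $\mu([W])\ge\nu_n(W)$. Summed over all $W$, the
left side equals $1$, while the right side equals
$(s_n-m+1)^d/(s_n+1)^d$ for large $n$, which tends to $1$. Therefore
$\mu([W])=\lim_n\nu_n(W)$ for every $W$, and this determines $\mu$.

{\bf Freeness.} Suppose that $u\in\Xi$ has a period $v\ne0$. Replacing $v$
by $-v$ if necessary, assume that $v_i>0$ for some $i$. Take $n$ with
$s=s_n>\max_j|v_j|$, and choose $y\in[0,s)^d$ with $y_i+v_i=s$ and
$y_j+v_j\in[0,s)$ for $j\ne i$. For every copy of $B_n$ in $u$, at position
$p$ say, periodicity gives $u(p+y+v)=B_n(y)$. If the copy begins a tight
link in direction $i$, then $u(p+y+v)=1$ by \eqref{faces}. If it begins a
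loose link in direction $i$, then $u(p+y+v)=0$. Both cases occur, since
$u$ contains $B_{n+1}$, and we have a contradiction.
\end{proof}

\begin{thm}\label{mainthm}
For every cocycle $\theta$ on $\Xi$ there is a vector $\lambda\in\Z^d$
such that $\theta(u,v)-\lambda\cdot v$ is bounded on $\Xi\times\Z^d$.
Consequently the image of $H^1(\Xi)$ under the Ruelle-Sullivan map is
$\Z^d$, and $\Xi$ admits no small cocycles.
\end{thm}

\begin{proof}
We turn $\theta$ into a height function $h$ on $\Z^d$ and argue in three
steps.
\begin{enumerate}
\item The change in $h$ across a link depends only on the kind of link
and its direction.
\item One rectangle in each direction shows that these changes are those
of an integer linear function.
\item Chains of links keep $h$ close to that linear function.
\end{enumerate}

{\bf Step 1:} Choose $r$ so that each $\theta(u,e_i)$ depends only on the
restriction of $u$ to $[-r,r]^d$, and choose $n$ with $s=s_n>2r$. Fix one
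$u\in\Xi$, and put $h(p)=\theta(u,p+r\one)$. Then
\[
h(p+e_i)-h(p)=\theta(\phi^{p+r\one}u,e_i)
\]
is determined by the pattern that $u$ shows in the window $p+[0,s)^d$.
Suppose that copies of $B_n$ at $p$ and $p+\ell e_i$ form a link in $u$,
so that $\ell$ is $s$ or $s+1$. As the window slides from the first copy to
the second, it stays inside the box made of the two copies and the layer
of zeros, if any, between them. Hence $h(p+\ell e_i)-h(p)$ has one value
$a_i\in\Z$ for all tight links in direction $i$, and one value $b_i\in\Z$
for all loose links in direction $i$.

{\bf Step 2:} Given $i$, choose $j\ne i$. In a copy of $B_{n+1}$ in $u$,
consider the outer block in relative position $s\one-se_j$ and the inner
block in relative position $s\one+s(s+1)e_i$. There are two routes from
the first to the second, which form the rectangle in Figure \ref{picture}.
One crosses $s+1$ tight links in direction $i$, and then a tight link in
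direction $j$. The other crosses a tight link in direction $j$, and then
$s$ loose links in direction $i$. The change in $h$ is the same along
both, so
\[
(s+1)a_i+a_j=a_j+sb_i.
\]
Setting $\lambda_i=b_i-a_i\in\Z$, we obtain $a_i=s\lambda_i$ and
$b_i=(s+1)\lambda_i$. In other words, the function
$g(p)=h(p)-\lambda\cdot p$ takes equal values at the positions of any two
linked copies of $B_n$ in $u$.

{\bf Step 3:} Consider any copy of $B_N$ in $u$, with $N\ge n$. By Lemma
\ref{structure}(2), $g$ is constant on the positions of its $n$-blocks.
By Lemma \ref{structure}(1), each cell of the copy is at most $ds$ unit
steps from one of these positions. A unit step changes $g$ by at most
$D=\max_{u'\in\Xi,\,i}|\theta(u',e_i)-\lambda_i|$. So $g$ varies by at most
$2dsD$ over the copy, whatever $N$ may be.

Now let $u'\in\Xi$ and $v\in\Z^d$. Take $R\ge r+|v|$ so large that
$\theta(\cdot,v)$ depends only on the cells in $[-R,R]^d$. The pattern of
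$u'$ on this cube occurs in some $B_N$ with $N\ge n$. It therefore occurs
in $u$ on a cube $z+[-R,R]^d$ lying inside a copy of $B_N$. Then
\[
\theta(u',v)-\lambda\cdot v=\theta(\phi^zu,v)-\lambda\cdot v
=g(z-r\one+v)-g(z-r\one),
\]
and this has absolute value at most $2dsD$. The first assertion follows.

Integrating, we find that the additive function
$\bar\theta(v)-\lambda\cdot v$ is bounded, and hence zero. So the
Ruelle-Sullivan image is contained in $\Z^d$, and it equals $\Z^d$ by
Example \ref{constant}. As we saw in section \ref{definitions}, this
excludes small cocycles.
\end{proof}

Theorem \ref{intro} is now proved. To obtain the whole group $H^1$, we add
the integer-valued form of the Gottschalk-Hedlund theorem \cite{GH}, whose
short proof we include.

\begin{thm}\label{cohomology}
Every cocycle on $\Xi$ is the sum of a constant cocycle and a coboundary,
and $H^1(\Xi)=\Z^d$.
\end{thm}

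\begin{proof}
By Theorem \ref{mainthm}, it suffices for the first claim to show that a
bounded cocycle $\eta$ is a coboundary. Being integer-valued, $\eta$
attains a maximum $M=\eta(u_0,v_0)$. The set $U=\{u:\eta(u,v_0)=M\}$ is
nonempty and open. For $u\in U$ and any $v$,
\[
\eta(u,v)=M-\eta(\phi^vu,v_0-v)\ge0.
\]
If $\phi^vu$ also lies in $U$, then
$\eta(u,v)=-\eta(\phi^vu,-v)\le0$. Thus $\eta$ vanishes on returns to $U$.

Given $u\in\Xi$, use minimality to find $v$ with $\phi^vu\in U$, and set
$f(u)=-\eta(u,v)$. Since $\eta$ vanishes on returns to $U$, the choice of
$v$ does not matter. The same $v$ serves for all points near $u$, so $f$
is continuous. Finally,
\[
f(\phi^wu)-f(u)=-\eta(\phi^wu,v-w)+\eta(u,v)=\eta(u,w),
\]
so $\eta$ is a coboundary. Distinct constant cocycles have distinct
Ruelle-Sullivan images, and therefore $H^1(\Xi)=\Z^d$.
\end{proof}

Two features of the recursion account for the brevity of the argument.
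\begin{enumerate}
\item The two rows of Step 2 are aligned at both ends. The two short
sides of the rectangle are then identical links, and cancel exactly. This
replaces the shears and the asymptotically negligible classes of
\cite{CS}. It also needs a second direction, as it must, since minimal
Cantor $\Z$ actions always have small cocycles \cite{GPS}.
\item Spacers never accumulate into thick layers. The resulting covering,
Lemma \ref{structure}(1), gives minimality, unique ergodicity and the
bound in Step 3.
\end{enumerate}

\end{document}
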